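\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\LG}{\mathfrak{g}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\tphi}{\tilde{\phi}_x}
\newcommand{\bsl}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

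\begin{document}
\title[Shalika germs at very elliptic elements]{A short computation of Shalika germs at very elliptic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai expressed the Shalika germs at a very elliptic element as finite sums of combinatorial coefficients times weighted point counts on Hessenberg varieties. We give a simpler proof of this formula under the same assumptions. Ellipticity enters through one statement about parabolic subgroups, transversality is the vanishing of one character sum, and the combinatorial sums satisfy a linear recurrence because terms cancel in pairs.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field, $\pi$ a uniformizer, and $k$ the residue field, of order $q$ and characteristic $p$. Let $\G$ be a simply connected semisimple group over $F$, and put $G=\G(F)$ and $\LG=(\Lie\G)(F)$. Our standing assumptions are those of \cite{Ts}: the group $\G$ splits over a tame extension, $p$ is very good for $\G$, and $\mathrm{char}(F)$ is zero or large enough for the germ expansion to hold (see the Appendix).

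The Shalika germs $\Gamma_{\CO}(T)$ of $T\in\LG$ are the coefficients that express the orbital integral $\mu_T$, on sufficiently dilated test functions, in terms of the nilpotent orbital integrals $\mu_{\CO}$. Germs at very elliptic elements are of interest because, by \cite{KM06} and \cite{AS09}, they give the local character expansions of very supercuspidal representations. The main theorem of \cite{Ts}, Theorem 3.9 there, computes them in the form
\[
\Gamma_{\CO}(T)=\frac{1}{\mu_{\CO}(f)}\sum_{\Pi}c(p_{\Pi})\,J(\Pi).
\]
Here $f$ is a test function adapted to $\CO$, and $\Pi$ runs over finitely many classes of lattice points attached to bounded polyhedra. The number $J(\Pi)$ is a weighted count of $k$-points on a Hessenberg variety, and $c(p_\Pi)$ is a coefficient of a polynomial given by a sum over $\Pi$. The precise statement is Theorem \ref{main} below.

We keep the outline of \cite{Ts}, which is to evaluate $\mu_T$ on dilates of $f$ by the Cartan decomposition and to compare with the germ expansion. The polyhedra, the classes and the final comparison are all due to Tsai. What we replace are the three arguments that carry the weight of the proof.

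The first concerns ellipticity. In \cite{Ts}, compactness of the centralizer is proved by an inductive conjugation in a unipotent group, for which a substitute exponential map is constructed. A second argument, based on Levy's work on graded Lie algebras \cite{Le09}, excludes nilpotent elements that commute with the leading term of $T$. We observe instead that the leading term lies in no proper rational graded parabolic subalgebra, since the modulus character would be a nontrivial rational character of an anisotropic torus. This serves both purposes, and no rational conjugating element has to be found. Compactness of the centralizer comes out at the end.

The second is transversality. In \cite{Ts} it is a descending induction on the Moy--Prasad filtration with a count of cosets at each step, modelled on the pavings of Goresky, Kottwitz and MacPherson \cite{GKM06} (see \cite{Chi} for such pavings in mixed characteristic). We state it for arbitrary functions invariant under a lattice. It can then be checked on additive characters, and each character involves just one step of the filtration. This vanishing of a Gauss integral is a known device of Murnaghan--Kirillov theory; see \cite{AD04} and \cite[Sec.~1]{CH04}, where it is used for good elements.

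The third is the polynomiality of the sums over $\Pi$. In \cite{Ts} it is reduced to a lemma on parametric polytopes that is stated without proof. We treat the dilation parameter as an extra coordinate, so that all dilations lie in one cone, and we write down a recurrence. Passing to a cone is the usual method of Ehrhart theory, and the role of the vertices is that in Brion's formula \cite{Br88}, but we need no result from that subject. The roots of the recurrence also give the degree theorem \cite[Theorem 3.7]{Ts}.

No result of \cite{Ts} is used. We rely on the structure theory of tame groups and on the germ expansion, as \cite{Ts} does, and on two classical theorems of Steinberg and Kempf in place of \cite{Le09}. A later article of Tsai \cite{Ts15} gives a different, inductive, algorithm for the germs at all elements. It assumes that $p$ is large and rests on DeBacker's homogeneity theorem, which we do not need.

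Section \ref{secorb} computes the orbital integral of a Moy--Prasad coset: the parabolic statement is in \ref{ssell}, the character sum in \ref{ssavg}, and the Cartan decomposition in \ref{sscartan}. Section \ref{secgerm} introduces the dilations, proves the recurrence and deduces the formula.

\section{Orbital integrals of very elliptic elements}\label{secorb}

\subsection{Very elliptic elements and parabolic subgroups}\label{ssell}

For a point $z$ of the building of $G$, let $G_{z,r}$ and $\LG_{z,r}$ be the Moy--Prasad filtrations \cite{MP94}, with $\pi$ of valuation $1$. Since $\G$ is simply connected, the parahoric $G_z$ is the full stabilizer of $z$. Its reductive quotient is $\bL_z$, and $L_z=\bL_z(k)=G_z/G_{z,0+}$. Elements of $\LG_{z,r:r+}=\LG_{z,r}/\LG_{z,r+}$ are regarded as subsets of $\LG$ when convenient.

Fix points $x,y$ in the apartment $\CA$ of a maximal split torus $\bS$, and put $\CV=X_*(\bS)\otimes\R$. Let $\Phi$ be the set of weights of $\bS$ on $\LG$, \emph{including zero}. Write $\LG_\alpha$ for the weight spaces and $\LG_\alpha^r=\LG_\alpha\cap\LG_{x,r}$. For $z\in\CA$ we have
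\begin{equation}\label{weights}
\LG_{z,r}=\bigoplus_{\alpha\in\Phi}\LG_\alpha^{\,r+\alpha(x-z)},\qquad \LG_\alpha^{r+1}=\pi\LG_\alpha^r,
\end{equation}
and likewise for $r+$. Thus an element $\xi\in\LG_{z,r:r+}$ has components $\xi_\alpha$. For $\lambda\in X_*(\bS)$, the element $\lambda(\pi)$ moves $z$ to $z-\lambda$.

We assume that $x$ becomes hyperspecial over a tame extension. Choose $m$ prime to $p$ such that $\G$ is split and $x$ is hyperspecial over $F^{\mathrm{ur}}(\pi^{1/m})$. Let $\sG$ be the reductive quotient at $x$ of $\G$ over $F(\pi^{1/m})$. It is a semisimple $k$-group with the same absolute root datum as $\G$. A generator of $\mathrm{Gal}(F^{\mathrm{ur}}(\pi^{1/m})/F^{\mathrm{ur}})$ induces an automorphism $\theta$ of $\sG_{\bar k}$ with $\theta^m=1$. We call the eigenvectors of $\theta$ in $\Lie\sG$, together with $0$, \emph{homogeneous}. By tame descent \cite[Theorem 4.1]{RY14}, we have $\bL_x=(\sG^\theta)^\circ$, and multiplication by $\pi^{-r}$ identifies each nonzero $\LG_{x,r:r+}$ with the $k$-points of an eigenspace of $\theta$. These identifications respect brackets and the action of $\bL_x$.

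\begin{definition}
An element $\phi_x\in\LG_{x,d_x:d_x+}$ is {\bf very elliptic} if its $\bL_x$-orbit is Zariski closed and the identity component of its (reduced) stabilizer in $\bL_x$ is a $k$-anisotropic torus. We use the same term for any lift $\tphi\in\LG_{x,d_x}$.
\end{definition}

Fix such $\phi_x$ and $\tphi$. For a cocharacter $\lambda$ of $\sG_{\bar k}$, let $\sP(\lambda)$ be the parabolic subgroup whose Lie algebra is the sum of the nonnegative weight spaces of $\lambda$. We use the following facts over $\bar k$.

\begin{enumerate}
\item[(a)] An automorphism of a linear algebraic group of finite order prime to $p$ preserves a maximal torus \cite[Theorem 7.5]{St68}.
\item[(b)] Let $0\neq Y\in\Lie\sG$ be nilpotent. Let $\|\lambda\|^2$ be the sum of the squares of the weights of $\lambda$ on $\Lie\sG$. The least weight of $\lambda$ occurring in $Y$, divided by $\|\lambda\|$, attains a positive maximum, and all maximizing $\lambda$ give the same parabolic $\sP_Y=\sP(\lambda)$ \cite[Theorem 3.4]{Ke78}.
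\item[(c)] As $p$ is very good, the reduced centralizer $C_{\sG}(Y)$ has Lie algebra $\ker\ad(Y)$ \cite[Theorem 1.2]{BMRT}.
\end{enumerate}

In (b), $Y$ lies in the Lie algebra of the unipotent radical of $\sP_Y$, so $\sP_Y$ is proper. Since $\sP_Y$ is canonically attached to the line through $Y$, it contains $C_{\sG}(Y)$, it is $\theta$-stable if $Y$ is homogeneous, and it is defined over $k$ if $Y$ is.

\begin{lemma}\label{cochar}
Let $\sP\subset\sG_{\bar k}$ be a $\theta$-stable parabolic subgroup, and let $X\in\Lie\sP$ be homogeneous and semisimple. Then $\sP=\sP(\lambda)$ for a $\bar k$-cocharacter $\lambda$ of $\bL_x$ that fixes $X$.
\end{lemma}

\begin{proof}
The element $X$ is tangent to a maximal torus of $\sP$ \cite[11.8]{Bo}, so the $\theta$-stable group $C_{\sP}(X)$ has the same rank as $\sG$. By (a) it contains a $\theta$-stable maximal torus of $\sG$. Let $\lambda$ be the sum of the coroots $\beta^\vee$, where $\beta$ runs over the roots of this torus in the unipotent radical of $\sP$. Then $\sP=\sP(\lambda)$, $\theta\circ\lambda=\lambda$, and $\lambda$ fixes $X$.
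\end{proof}

\begin{theorem}\label{parab}
The element $\phi_x$ lies in the Lie algebra of no proper $\theta$-stable parabolic $k$-subgroup of $\sG$. In particular:
\begin{enumerate}
\item For each nonzero $u\in\CV$ there is $\alpha\in\Phi$ with $\alpha(u)>0$ and $(\phi_x)_\alpha\neq0$.
\item If $0\neq Y\in\LG_{x,r:r+}$ is nilpotent in $\Lie\sG$, then $[\phi_x,Y]\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
First, $\phi_x$ is semisimple. Indeed, its Jordan components $X_s,X_n$ are homogeneous. If $X_n\neq0$, then $X_s\in\Lie\sP_{X_n}$ by (c), and the lemma gives a cocharacter of $\bL_x$ that fixes $X_s$ and contracts $X_n$ to $0$. The closed orbit of $\phi_x$ then contains the semisimple element $X_s$, which contradicts $X_n\ne0$.

Suppose that $\phi_x\in\Lie\sP$ with $\sP$ proper, $\theta$-stable and defined over $k$. Let $\mathsf A$ be the connected stabilizer of $\phi_x$ in $\bL_x$. By the lemma, $\sP=\sP(\lambda)$ for a $\bar k$-cocharacter $\lambda$ of $\mathsf A$. The torus $\mathsf A$ commutes with $\lambda$, so $\mathsf A\subset\sP$. Hence $a\mapsto\det(\Ad(a)|\Lie\sP)$ is a character of $\mathsf A$ defined over $k$. It pairs positively with $\lambda$, which is impossible as $\mathsf A$ is anisotropic.

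For (1), view $u$ as a real cocharacter of the reduction of $\bS$, a split torus in $\bL_x$, and take the parabolic given by the weights with $\alpha(u)\le0$. For (2), take $\sP_Y$ and use (c).
\end{proof}

\subsection{Averaging over $G_{x,0+}$}\label{ssavg}

By \cite[Proposition 4.1]{AR00} there is a nondegenerate invariant symmetric bilinear form on $\LG$ that identifies each Moy--Prasad filtration with its dual. Compose it with a character of $F$ that is trivial on the maximal ideal but not on the ring of integers. We obtain a self-duality $\langle\cdot,\cdot\rangle:\LG\times\LG\to\mathbb{C}^\times$ under which $\LG_{z,r+}$ and $\LG_{z,-r}$ are the annihilators of each other.

We also use the Moy--Prasad isomorphism $G_{x,r}/G_{x,r+}\cong\LG_{x,r:r+}$ for $r>0$. If $h\in G_{x,r}$ corresponds to $H\in\LG_{x,r}$ and $X\in\LG_{x,d}$, then by \cite[Sec.~1]{Ad98}
\begin{equation}\label{MP}
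\Ad(h)X\equiv X+[H,X]\pmod{\LG_{x,(d+r)+}}.
\end{equation}
We write $\avg$ for the mean over a compact group or coset.

\begin{theorem}\label{average}
Let $z\in\CA$, and let $f:\LG\to\mathbb{C}$ be invariant under translation by $\LG_{z,d_x+}$. Then
\[
\avg_{h\in G_{x,0+}}f(\Ad(h)\tphi)=\avg_{X\in\phi_x}f(X).
\]
\end{theorem}

\begin{proof}
Both sides involve only the function that $f$ induces on the finite group $(\LG_{x,d_x}+\LG_{z,d_x+})/\LG_{z,d_x+}$. By linearity we may take $f=\langle\cdot,Y\rangle$ with $Y\in\LG_{z,-d_x}$. If $Y\in\LG_{x,-d_x}$, then $f$ is constant on the $G_{x,0+}$-stable coset $\phi_x$, and we are done.

Otherwise the right side is zero, and there is $r>0$ such that $Y\in\LG_{x,-d_x-r}$ has nonzero image $\bar Y$ modulo $\LG_{x,(-d_x-r)+}$. Since $Y\in\LG_{z,-d_x}$, \eqref{weights} gives $\bar Y_\alpha=0$ whenever $\alpha(x-z)\ge0$. So $\bar Y$ is nilpotent. By Theorem \ref{parab}(2), for every $X\in\phi_x$ the bracket $[X,Y]$ lies in $\LG_{x,-r}$ but not in $\LG_{x,(-r)+}$. For $h\in G_{x,r}$, \eqref{MP} gives
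\[
f(\Ad(h)X)=\langle X,Y\rangle\,\langle H,[X,Y]\rangle,
\]
and the last factor is a nontrivial character of $H\in\LG_{x,r:r+}$. Hence the function averaged on the left side of the theorem has mean zero on every coset of $G_{x,r}$.
\end{proof}

\subsection{The sum over double cosets}\label{sscartan}

Let $d_y<d_x$, put $\delta=d_x-d_y$, and let $\phi_y\in\LG_{y,d_y:d_y+}$ be arbitrary. Give $G_{y,0+}$ volume $1$ and put
\[
\mu_{\tphi}(f)=\int_Gf(\Ad(g)\tphi)\,dg.
\]
For now $f\geq0$, and the value $\infty$ is allowed.

We recall some Bruhat--Tits theory \cite[Sec.~3]{Ti79}. Let $\tilde W$ be the affine Weyl group and $W_x$ the stabilizer of $x$ in it. The Cartan decomposition identifies the $G_x$-orbits on $Gy$ with the $W_x$-orbits on $\tilde Wy$. The group $W_x$ acts on $\CV$ as a reflection group. Fix a closed chamber $D$ for it; this is a strict fundamental domain, defined by inequalities $\alpha\ge0$ for certain $\alpha\in\Phi$. Thus
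\[
\CZ=\{z\in\tilde Wy\mid x-z\in D\}
\]
is a set of representatives for the $G_x$-orbits on $Gy$. For $z\in\CA$, the image $P_z$ of $G_x\cap G_z$ in $L_x$ is the parabolic subgroup given by the roots with $\alpha(x-z)\le0$. Moreover
\begin{equation}\label{index}
[G_x:G_x\cap G_z]=[L_x:P_z]\cdot[\LG_{x,0+}:\LG_{x,0+}\cap\LG_{z,0}].
\end{equation}
Indeed, by the decomposition of $G_{x,0+}$ along root subgroups, $[G_{x,0+}:G_{x,0+}\cap G_z]$ is the product of the $[\LG_\alpha^r:\LG_\alpha^{r+}]$ over all $\alpha,r$ with $0<r<\alpha(x-z)$, and so is the last factor of \eqref{index}.

Let $\sigma$ be the order of the stabilizer of $\phi_y$ in $L_y$. For $z\in Gy$ let
\[
\Xi_z=\{\Ad(g)\phi_y\mid g\in G,\ gy=z\},
\]
an $L_z$-orbit in $\LG_{z,d_y:d_y+}$. For $z\in\CZ$ and $a\in\LG_{x,d_x:d_x+}$ define
\begin{gather*}
j_z(a)=\sigma\cdot\#\{\xi\in\Xi_z\mid\xi\cap a\neq\emptyset\},\qquad
J(z)=\sum_{\gamma\in P_z\bsl L_x}j_z(\Ad(\gamma)\phi_x),\\
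\omega(z)=\frac{[\LG_{x,0+}:\LG_{x,0+}\cap\LG_{z,0}]}{[\LG_{x,d_x+}:\LG_{x,d_x+}\cap\LG_{z,d_y+}]}.
\end{gather*}
The function $j_z$ is $P_z$-invariant because $G_x\cap G_z$ preserves $\Xi_z$. By \eqref{weights}, cosets can be intersected one weight at a time. We find that $\xi\cap a\neq\emptyset$ if and only if, for all $\alpha\in\Phi$,
\begin{equation}\label{meet}
\begin{cases}
a_\alpha=0&\text{if }\alpha(x-z)>\delta,\\
a_\alpha=\xi_\alpha&\text{if }\alpha(x-z)=\delta,\\
\xi_\alpha=0&\text{if }\alpha(x-z)<\delta.
\end{cases}
\end{equation}
For $a=\Ad(\gamma)\phi_x$, the first line defines a Hessenberg variety in the sense of \cite{GKM06}. So $J(z)$ counts its $k$-points, with multiplicities prescribed by the other two lines.

By a {\bf polyhedron} we mean a nonempty subset of $\CV$ defined by prescribing the sign ($+$, $0$ or $-$) of $\alpha(v)$ and of $\alpha(v)-2$ for every $\alpha\in\Phi$. The polyhedra form a finite partition of $\CV$.

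\begin{theorem}\label{cartan}
We have
\[
\mu_{\tphi}(1_{\phi_y})=\sum_{z\in\CZ}\omega(z)J(z).
\]
Moreover $J(z)=0$ unless $\frac{2}{\delta}(x-z)$ lies in a bounded polyhedron. In particular the sum is finite.
\end{theorem}

\begin{proof}
Put $f_z=\sigma\sum_{\xi\in\Xi_z}1_\xi$, so that $f_{g^{-1}z}=f_z\circ\Ad(g)$. The fibres of $g\mapsto(gy,\Ad(g)\phi_y)$ have volume $\sigma$. Replacing $g$ by $g^{-1}$ in the integral, we get
\[
\mu_{\tphi}(1_{\phi_y})=\sum_{z\in Gy}f_z(\tphi)=\sum_{z\in\CZ}[G_x:G_x\cap G_z]\avg_{g\in G_x}f_z(\Ad(g)\tphi).
\]
Theorem \ref{average} applies to $f_z$ and to each $G_x$-conjugate of $\tphi$. It turns the last mean into
\[
\avg_{\gamma\in L_x}\ \avg_{X\in\Ad(\gamma)\phi_x}f_z(X)=\avg_{\gamma\in L_x}\frac{j_z(\Ad(\gamma)\phi_x)}{[\LG_{x,d_x+}:\LG_{x,d_x+}\cap\LG_{z,d_y+}]}.
\]
Multiplying by \eqref{index} gives $\omega(z)J(z)$.

If the polyhedron containing $\frac2\delta(x-z)$ is unbounded, it contains a ray, say of direction $u\ne0$. Every $\alpha$ with $\alpha(u)>0$ exceeds $2$ somewhere on this ray, hence on the whole polyhedron, so $\alpha(x-z)>\delta$. By Theorem \ref{parab}(1), the first line of \eqref{meet} fails for every $L_x$-conjugate $a$ of $\phi_x$. Thus $J(z)=0$.
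\end{proof}

\begin{remark}
Take $y=x$ and $\phi_y=0$. For every $d_y<d_x$, the set of $g$ with $\Ad(g)\tphi\in\LG_{x,d_y+}$ has finite volume and is a union of cosets of $G_x$, so it is compact. Hence $\tphi$ has compact centralizer, and $\mu_{\tphi}$ converges on $C_c^\infty(\LG)$ and is the orbital integral of $\tphi$.
\end{remark}

\section{Shalika germs}\label{secgerm}

\subsection{Dilated test functions}

Fix a nilpotent element $N\in\LG$, with orbit $\CO_N$. The following is Hypothesis 3.1 of \cite{Ts}. For large $p$ it always holds, by \cite[Corollary 5.2.4]{De02}.

\begin{hypothesis}\label{nil}
There are a point $y$, a real number $d_y^*$ and a coset $\phi_y^*\in\LG_{y,d_y^*:d_y^*+}$ containing $N$, such that every nilpotent orbit $\CO\neq\CO_N$ meeting $\phi_y^*$ has $\dim\CO>\dim\CO_N$.
\end{hypothesis}

We fix such data, and take $\CA$ to contain $x$ and this $y$. Given an integer $\ell>0$, write $f_n(X)=f(\pi^{\ell n}X)$ for $f\in C_c^\infty(\LG)$. We fix $\ell$ so that
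\begin{enumerate}
\item[(i)] $\mu_{\CO}(f_n)=q^{\ell n\dim\CO/2}\mu_{\CO}(f)$ for all $f$, $n$ and nilpotent orbits $\CO$;
\item[(ii)] $\frac{\ell}{2}v\in X_*(\bS)$ for every vertex $v$ of the closure of a polyhedron.
\end{enumerate}
Every sufficiently divisible $\ell$ will do: (i) is the usual homogeneity of nilpotent orbital integrals, and the vertices in (ii) are rational and finite in number. The germs $\Gamma_{\CO}(\tphi)$ are characterized by Shalika's expansion \cite{Sh72}: for each $f\in C_c^\infty(\LG)$ and all large $n$,
\begin{equation}\label{shalika}
\mu_{\tphi}(f_n)=\sum_{\CO}\Gamma_{\CO}(\tphi)\mu_{\CO}(f_n)=\sum_{\CO}q^{\ell n\dim\CO/2}\,\Gamma_{\CO}(\tphi)\mu_{\CO}(f).
\end{equation}

If $f=1_{\phi_y^*}$, then $f_n$ is the characteristic function of $\pi^{-\ell n}\phi_y^*$. So we apply \ref{sscartan} with
\[
\phi_y=\pi^{-\ell n}\phi_y^*,\qquad d_y=d_y^*-\ell n,\qquad\delta=\delta_n:=d_x-d_y^*+\ell n.
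\]
A {\bf pair} is an element $(z,n)\in\CZ\times\Z$ with $\delta_n>0$, and its polyhedron is the one containing $\frac{2}{\delta_n}(x-z)$. We write $\Xi_{z,n}$, $j_{z,n}$, $J(z,n)$ and $\omega(z,n)$ for the objects of \ref{sscartan}. The number $\sigma$ does not depend on $n$.

\subsection{Classes and a recurrence}

\begin{definition}\label{class}
Two pairs $(z,n)$ and $(z',n')$ are in the same {\bf class} if they have the same polyhedron and there is $t\in C_G(\bS)$ with $tz=z'$ such that $\pi^{\ell(n-n')}\Ad(t)$ induces the identity on $\LG_\alpha^{d_x}/\LG_\alpha^{d_x+}$ whenever $\alpha(x-z)=\delta_n$. We denote by $\CC$ the set of classes whose polyhedron is bounded.
\end{definition}

The operator $\pi^{\ell(n-n')}\Ad(t)$ carries $\LG_{z,r-\ell n}$ onto $\LG_{z',r-\ell n'}$ for all $r$. By \eqref{weights} it therefore does act on the quotients in the definition. Composing and inverting such operators shows that we have an equivalence relation.

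We identify a pair $(z,n)$ with the point $b=(x-z,\delta_n)$ of $\CV\times\R$. Let $\Pi\in\CC$ have polyhedron $\Delta$, and let $\Pi_n$ be the finite set of its pairs with a given $n$. Then $\Pi$ lies in the cone
\[
K=\{(cv,2c)\mid v\in\Delta,\ c>0\}.
\]
This cone is the set of $(v,\delta)$ at which the linear forms
\begin{equation}\label{forms}
\alpha(v),\qquad\alpha(v)-\delta\qquad(\alpha\in\Phi)
\end{equation}
have prescribed signs; recall that $0\in\Phi$. Let $v_1,\dots,v_s$ be the vertices of $\bar\Delta$. The vectors $e_i=(\frac\ell2v_i,\ell)$ lie in $\Lambda:=X_*(\bS)\times\ell\Z$, they generate the closed cone $\bar K$, and $K+e_i\subset K$. Put
\[
\tau(v)=\sum_{\alpha\in\Phi}\dim\LG_\alpha\cdot\big(\max(\alpha(v),0)-\max(\alpha(v)-2,0)\big),\qquad q_i=q^{\ell\tau(v_i)/2}.
\]
By (ii), the exponents $\ell\tau(v_i)/2$ are nonnegative integers.

\begin{lemma}\label{shift}
Let $b\in\Pi$.
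\begin{enumerate}
\item $J(b)$ depends only on $\Pi$. We denote it by $J(\Pi)$.
\item $(b+\Lambda)\cap K\subset\Pi$. Consequently $\CC$ is finite.
\item $\omega(b+e_i)=q_i\,\omega(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator in Definition \ref{class} maps $\Xi_{z,n}$ bijectively to $\Xi_{z',n'}$. It preserves the vanishing of each component $\xi_\alpha$, and fixes the components with $\alpha(x-z)=\delta_n$. So $j_{z,n}=j_{z',n'}$ by \eqref{meet}. Also $P_z=P_{z'}$.

(2) Let $b$ be the pair $(z,n)$, and suppose $b+(\lambda,\ell c)\in K$ with $(\lambda,\ell c)\in\Lambda$. As $\Delta\subset D$, this point is the pair $(z-\lambda,n+c)$. For $t=\lambda(\pi)$, the operator acts on $\LG_\alpha$ by $\pi^{\alpha(\lambda)-\ell c}$. If $\alpha(x-z)=\delta_n$, the form $\alpha(v)-\delta$ vanishes on $K$, so this scalar is $1$. Finiteness follows because the pairs lie in finitely many cosets of $\Lambda$.

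(3) For $b=(v,\delta)$, \eqref{weights} gives
\[
\omega(b)=\prod_{\alpha(v)>0}\big[\LG_\alpha^{0+}:\LG_\alpha^{\alpha(v)}\big]\prod_{\alpha(v)>\delta}\big[\LG_\alpha^{d_x+}:\LG_\alpha^{(d_x+\alpha(v)-\delta)+}\big]^{-1}.
\]
Adding $e_i$ does not change the ranges of the products. It raises $\alpha(v)$ in the first by the integer $\frac\ell2\alpha(v_i)$, and $\alpha(v)-\delta$ in the second by the integer $\frac\ell2(\alpha(v_i)-2)$. Since $v_i\in\bar\Delta$, each of these integers is $\ge0$ for $\alpha$ in the corresponding range and $\le0$ outside it. The claim follows from $[\LG_\alpha^r:\LG_\alpha^{r+1}]=q^{\dim\LG_\alpha}$.
\end{proof}

\begin{theorem}\label{poly}
For $\Pi\in\CC$ there is a unique polynomial $p_\Pi$ in two variables such that
\[
\sum_{b\in\Pi_n}\omega(b)=p_\Pi(q^n,n)\quad\text{for all large }n.
\]
Each of its monomials has degree $\ell\tau(v_i)/2$ in $q^n$, for some $i$.
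\end{theorem}

\begin{proof}
Call the sum $a_n$. For $I\subset\{1,\dots,s\}$ put $e_I=\sum_{i\in I}e_i$ and $q_I=\prod_{i\in I}q_i$. By Lemma \ref{shift}, translation by $e_I$ is a bijection from $\Pi_{n-|I|}$ onto $\{b\in\Pi_n\mid b-e_I\in K\}$, and it multiplies $\omega$ by $q_I$. Hence
\begin{equation}\label{rec}
\sum_I(-1)^{|I|}q_I\,a_{n-|I|}=\sum_{b\in\Pi_n}\omega(b)\sum_I(-1)^{|I|}1_K(b-e_I).
\end{equation}

We claim that all the inner sums on the right vanish when $n$ is large. Write $b=\sum_jc_je_j$ with $c_j\ge0$. As $\sum_jc_j=\delta_n/\ell$, there is $i$ with $c_i\ge\delta_n/(\ell s)$. Let $\eta$ be one of the forms \eqref{forms}. The numbers $\eta(e_j)$ are all $\ge0$ or all $\le0$, so $|\eta(b)|\ge c_i|\eta(e_i)|$. Thus, once $n$ exceeds a bound independent of $b$, either $\eta(e_i)=0$ or $|\eta(b)|>\sum_j|\eta(e_j)|$. In both cases $\eta$ has the same sign at $b-e_I$ and at $b-e_I-e_i$, for every $I$ not containing $i$. So the terms for $I$ and $I\cup\{i\}$ cancel, which proves the claim.

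By \eqref{rec}, the sequence $a_n$ eventually satisfies the linear recurrence with characteristic polynomial $\prod_i(t-q_i)$. It is therefore eventually a combination of the $q_i^n$ with coefficients polynomial in $n$. Uniqueness holds because the functions $n^aq^{cn}$ have distinct orders of growth.
\end{proof}

Let $c_d(p_\Pi)$ be the coefficient of $(q^n)^d\,n^0$ in $p_\Pi(q^n,n)$. We can now prove Tsai's formula.

\begin{theorem}\label{main}
Let $\phi_x\in\LG_{x,d_x:d_x+}$ be very elliptic, let $\tphi$ be any lift of it, and let $N$, $y$, $d_y^*$, $\phi_y^*$ satisfy Hypothesis \ref{nil}. Then
\[
\Gamma_{\CO_N}(\tphi)=\frac{1}{\mu_{\CO_N}(1_{\phi_y^*})}\sum_{\Pi\in\CC}c_{\ell\dim\CO_N/2}(p_\Pi)\,J(\Pi).
\]
\end{theorem}

\begin{proof}
Take $f=1_{\phi_y^*}$ in \eqref{shalika}. By Theorem \ref{cartan}, Lemma \ref{shift} and Theorem \ref{poly}, for all large $n$ we have
\[
\sum_{\Pi\in\CC}p_\Pi(q^n,n)J(\Pi)=\sum_{\CO}q^{\ell n\dim\CO/2}\,\Gamma_{\CO}(\tphi)\,\mu_{\CO}(1_{\phi_y^*}).
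\]
Compare the coefficients of $(q^n)^{\ell\dim\CO_N/2}\,n^0$. By the hypothesis, only $\CO_N$ contributes on the right. Finally $\mu_{\CO_N}(1_{\phi_y^*})>0$, since $\phi_y^*$ is an open neighborhood of $N$.
\end{proof}

\begin{remark}
This is \cite[Theorem 3.9]{Ts}, term by term. A double coset $W_ywW_x$ there corresponds to the point $z\in\CZ$ in the $W_x$-orbit of $w^{-1}y$. The factor $q^{m_w-m_w'}$ there is $\omega(z)$, and \eqref{meet} is the condition defining $J(\Pi)$ there. Definition \ref{class} is strong linkedness when $n=n'$ and strong relatedness in general. (We read the depth of $\pi^{-\ell n}\phi_y^*$ there as $d_y^*-\ell n$, and the scalar in Definition 3.2 there as the ratio of the two dilations.) These relations are $W_x$-equivariant and $D$ is a union of polyhedra, so restricting them to $\CZ$ is the same as passing to the quotient by $W_x$. Lastly, since $\omega>0$, the set $\Pi_n$ is nonempty for all large $n$ if $p_\Pi\ne0$, and empty for all large $n$ otherwise. So the index set $\CC^{\cong,\mathrm{bd}}$ of \cite{Ts} is $\{\Pi\in\CC\mid p_\Pi\neq0\}$, and our remaining classes contribute zero.
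\end{remark}

\appendix
\section{The assumptions on the characteristic}

Tameness of $\G$ and of $x$ provides the pair $(\sG,\theta)$. That $p$ is very good is used in fact (c) and for the bilinear form of \ref{ssavg}. For the latter one may take the invariant form that gives the short coroots of each absolutely simple factor square length $2$. It is unimodular on a Chevalley lattice at very good primes, and it descends to $F$ because it is invariant under all automorphisms.

The condition on $\mathrm{char}(F)$ is used only for (i) and \eqref{shalika}. It ensures that there are finitely many nilpotent orbits and that their invariant measures converge on $C_c^\infty(\LG)$ \cite{Ra72}, so that the $\mu_{\CO}$ form a basis of the invariant distributions on the nilpotent cone. Explicit bounds are discussed in the appendix of \cite{Ts}.

The expansion \eqref{shalika} is often stated for regular elements only, whereas $\tphi$ need not be regular. Shalika's argument does not use regularity, and we recall it for completeness. Suppose that all $\mu_{\CO}(f)$ vanish. After subtracting functions of the form $h-h\circ\Ad(g)$, we may assume that $f$ vanishes on the nilpotent cone. For large $n$ its compact support then misses the orbit of $\pi^{\ell n}\tphi$, because the eigenvalues of $\ad(\pi^{\ell n}\tphi)$ tend to $0$. So $\mu_{\tphi}(f_n)=0$ for large $n$. Now choose functions $f^{\CO}$ dual to the $\mu_{\CO}$, and put $\gamma_{\CO}(n)=\mu_{\tphi}(f^{\CO}_n)$. For any $f$ we get $\mu_{\tphi}(f_n)=\sum_{\CO}\gamma_{\CO}(n)\mu_{\CO}(f)$ for large $n$. Taking $f=f_1^{\CO}$ and using (i) shows that $q^{-\ell n\dim\CO/2}\gamma_{\CO}(n)$ is eventually constant. This constant is $\Gamma_{\CO}(\tphi)$.

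\begin{thebibliography}{99}

\bibitem{Ad98} J.~D. Adler, \emph{Refined anisotropic $K$-types and supercuspidal representations}, Pacific J. Math. 185 (1998), 1--32.

\bibitem{AD04} J.~D. Adler and S. DeBacker, \emph{Murnaghan--Kirillov theory for supercuspidal representations of tame general linear groups}, J. Reine Angew. Math. 575 (2004), 1--35.

\bibitem{AR00} J.~D. Adler and A. Roche, \emph{An intertwining result for $p$-adic groups}, Canad. J. Math. 52 (2000), 449--467.

\bibitem{AS09} J.~D. Adler and L. Spice, \emph{Supercuspidal characters of reductive $p$-adic groups}, Amer. J. Math. 131 (2009), 1137--1210.

\bibitem{BMRT} M. Bate, B. Martin, G. R\"ohrle and R. Tange, \emph{Complete reducibility and separability}, Trans. Amer. Math. Soc. 362 (2010), 4283--4311.

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{Br88} M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988), 653--663.

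\bibitem{Chi} J. Chi, \emph{Equivalued affine Springer fibers in mixed characteristic}, arXiv:2606.31083.

\bibitem{CH04} C. Cunningham and T.~C. Hales, \emph{Good orbital integrals}, Represent. Theory 8 (2004), 414--457.

\bibitem{De02} S. DeBacker, \emph{Parametrizing nilpotent orbits via Bruhat--Tits theory}, Ann. of Math. 156 (2002), 295--332.

\bibitem{GKM06} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory 10 (2006), 130--146.

\bibitem{Ke78} G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem{KM06} J.-L. Kim and F. Murnaghan, \emph{$K$-types and $\Gamma$-asymptotic expansions}, J. Reine Angew. Math. 592 (2006), 189--236.

\bibitem{Le09} P. Levy, \emph{Vinberg's $\theta$-groups in positive characteristic and Kostant--Weierstrass slices}, Transform. Groups 14 (2009), 417--461.

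\bibitem{MP94} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994), 393--408.

\bibitem{Ra72} R. Ranga Rao, \emph{Orbital integrals in reductive groups}, Ann. of Math. 96 (1972), 505--510.

\bibitem{RY14} M. Reeder and J.-K. Yu, \emph{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. 27 (2014), 437--477.

\bibitem{Sh72} J.~A. Shalika, \emph{A theorem on semi-simple $\mathcal{P}$-adic groups}, Ann. of Math. 95 (1972), 226--242.

\bibitem{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem{Ti79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem{Ts} C.-C. Tsai, \emph{Computations of orbital integrals and Shalika germs}, arXiv preprint, July 2022.

\bibitem{Ts15} C.-C. Tsai, \emph{Inductive structure of Shalika germs and affine Springer fibers}, arXiv:1512.00445.

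\end{thebibliography}

\end{document}
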